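\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title[A short proof of local volume comparison]{A short proof of the local volume comparison for K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
G.~Liu proved that small balls in a real analytic K\"ahler manifold with Ricci curvature bounded below satisfy the Bishop--Gromov inequality with a complex space form as the model. We give a short proof, based on the Riccati equation and one application of Stokes' theorem. The proof of the inequality uses no derivative of the curvature tensor and applies to every smooth K\"ahler metric.
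\end{abstract}
\maketitle

\section{\bf{Introduction}}

A lower bound for the Ricci curvature limits the growth of geodesic balls. In Riemannian geometry this is expressed by the Bishop--Gromov theorem \cite{BC,P}:

\begin{theorem}
Let $M$ be a complete Riemannian $d$-manifold with $\Ric\geq (d-1)k$, and let $M_k$ be the simply connected $d$-dimensional space form of curvature $k$. For each $p\in M$, the ratio $\Vol(B_p(r))/\Vol(B_{M_k}(r))$ is nonincreasing in $r$.
\end{theorem}

One obtains it by integrating a pointwise estimate for the distance $r$ from $p$:

\begin{theorem}
In the situation of Theorem 1, $\Delta r\leq \Delta_{M_k}r$ away from $p$ and its cut locus, the two sides being evaluated at the same distance.
\end{theorem}

For K\"ahler manifolds the natural models are the complex space forms. Li and Wang \cite{LW} proved the analogues of both theorems under a lower bound for the bisectional curvature; see \cite{N,NZ,FXY} for other curvature hypotheses. Under a positive Ricci lower bound alone, Zhang \cite{Z} obtained the sharp bound for the total volume. For small balls and an arbitrary Ricci lower bound, the sharp comparison is due to Liu \cite{L1}, who proved Theorems 3 and 4 below for real analytic metrics. This note gives a much shorter proof, which also removes the analyticity assumption.

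Manifolds are connected, and $N_K$ is the simply connected complex space form of complex dimension $n$ with $\Ric=K$.

\begin{theorem}
Let $M$ be a smooth K\"ahler manifold of complex dimension $n$ with $\Ric\geq K$, where $K\in\mathbb R$. Each $p\in M$ has a radius $r_0>0$ such that
$$\frac{\Vol(B_p(b))}{\Vol(B_p(a))}\leq\frac{\Vol(B_{N_K}(b))}{\Vol(B_{N_K}(a))}\qquad\text{for } 0<a<b<r_0.$$
Equality holds for a pair $a,b$ if and only if $B_p(b)$ is isometric to $B_{N_K}(b)$. For a real analytic metric, this happens if and only if $M$ is locally isometric to $N_K$.
\end{theorem}

\begin{remark}
Some restriction on the radius is needed, as products of copies of $\mathbb P^1$ show \cite{L1}. If $|K|$ and the absolute values of the sectional curvatures are at most $\Lambda>0$, our proof allows $r_0=\min\{\operatorname{inj}(p),\varepsilon(n)\Lambda^{-1/2}\}$, with $\varepsilon(n)>0$ depending only on $n$.
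\end{remark}

As in \cite{L1}, the volume comparison follows from a comparison on spheres.

\begin{theorem}
With $M$ and $p$ as in Theorem 3, there is $r_0>0$ such that
$$\frac{1}{A(\partial B_p(r))}\int_{\partial B_p(r)}\Delta r\leq \Delta_{N_K}r\qquad\text{for } 0<r<r_0,$$
where $A$ denotes area. Equality holds at a radius $r$ if and only if $B_p(r)$ is isometric to $B_{N_K}(r)$. For a real analytic metric, this happens if and only if $M$ is locally isometric to $N_K$.
\end{theorem}

\begin{remark}
The average cannot be omitted: by \cite[Section 6]{L1}, the pointwise inequality can fail arbitrarily close to $p$.
\end{remark}

Liu's proof, the only earlier one known to us, compares the Taylor coefficients of $A(\partial B_p(r))$ with those of the model, by an induction involving covariant derivatives of the curvature of all orders. We work instead with the difference $E$ between $\nabla^2r$ and its model value. The Riccati equation for $\tr E$ contains just one term that prevents a comparison, namely the trace of $E$ over the complex tangent space of the geodesic sphere. Since the K\"ahler form is closed, Stokes' theorem expresses the integral of this partial trace through the full trace, up to an error quadratic in $E$. On a small ball the term $-|E|^2$ in the Riccati equation absorbs the error.

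Both tools have precedents. Subtracting the Riccati equation of the model is standard; see for instance \cite{PW}. The Stokes identity \eqref{stokes} is of Lelong--Jensen type \cite[Chapter III]{D}, and may be viewed as an integrated form of Liu's Bochner formula \cite[Proposition 1]{L2}. That paper proves the sharp Laplacian comparison for metrics that are unitary invariant about $p$, and an averaged version under a slightly weaker hypothesis. No result of \cite{L1,L2} is used in our proof.

Section 2 fixes notation and states two propositions, which are proved in Sections 3 and 4. Section 5 deduces the theorems. Section 6 gives an example concerning the equality case.

\section{\bf{Basic set up}}

Put $\kappa=K/(2n+2)$, so that $N_K$ has holomorphic sectional curvature $4\kappa$. Define functions $t$ and $\alpha$ of $r$ by
$$t'=1+\kappa t^2,\quad t(0)=0,\qquad \alpha=\frac1t-\kappa t.$$
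For instance, $t=\tan r$ and $\alpha=2\cot 2r$ when $\kappa=1$. Let $A_0(r)$ be the area of $\partial B_{N_K}(r)$.

Fix $0<R<\operatorname{inj}(p)$ with $|\kappa|R^2\leq1$. We work on $B_p(R)\setminus\{p\}$, where a prime denotes the radial derivative. The constants $C$, and those implicit in $O(\cdot)$, are uniform on this set. Note that $t$ is comparable to $r$, that $A_0$ is comparable to $r^{2n-1}$, and that both $1/t$ and $\alpha$ equal $1/r+O(r)$.

We identify symmetric $2$-tensors with endomorphisms. Let $S$ be the tensor on $B_p(R)\setminus\{p\}$ with eigenvalues
$$0 \text{ on }\nabla r,\qquad \alpha\text{ on }J\nabla r,\qquad 1/t\text{ on }\{\nabla r,J\nabla r\}^\perp .$$
On $N_K$ this formula gives the Hessian of the distance function. Thus
\begin{equation}\label{model}
\tr S=\Delta_{N_K}r=\frac{A_0'}{A_0},\qquad (\tr S)'=-|S|^2-K.
\end{equation}
Set $E=\nabla^2r-S$ and
$$u=\tr E,\qquad h=u-E(J\nabla r,J\nabla r),\qquad q=|E|^2+\Ric(\nabla r,\nabla r)-K.$$
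In normal coordinates one sees that $\nabla^2(r^2/2)=g+O(r^2)$, so $|E|=O(r)$. The Ricci bound gives $q\geq|E|^2$. Hence
\begin{equation}\label{size}
u=O(r),\qquad u^2=O(q),\qquad uh=O(q).
\end{equation}

For a function $f$, write
$$\av{f}(r)=\frac1{A_0(r)}\int_{\partial B_p(r)}f .$$
Since $u=\Delta r-A_0'/A_0$, the first variation of area reads
\begin{equation}\label{var}
\av{f}'=\av{f'+uf}.
\end{equation}
In particular, the area ratio $W=\av{1}$ satisfies $W'=\av{u}$, and the inequality of Theorem 4 says that $\av{u}\leq0$. We shall prove this with $u$ replaced by a slightly larger function. Define
$$v=u+ru^2,\qquad y=r^2\av{v},\qquad F(r)=\int_0^r s^2\av{q}(s)\,ds.$$
Both $y$ and $F$ tend to $0$ as $r\to0$, and $F$ is nondecreasing.

\begin{prop}
For $0<r<R$,
$$|y'+F'|\leq C\left(r^2F'+r|y|+r^3|\av{h}|\right).$$
\end{prop}

\begin{prop}
For $0<r<R$,
$$r^3|\av{h}|\leq C\left(rF+\int_0^r|y(s)|\,ds\right).$$
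\end{prop}

\section{\bf{The proof of Proposition 1}}

Subtract \eqref{model} from the Riccati equation $(\Delta r)'=-|\nabla^2r|^2-\Ric(\nabla r,\nabla r)$. Since $\tr(SE)=\alpha(u-h)+h/t=\alpha u+\kappa th$, the result is
\begin{equation}\label{ric}
u'+2\alpha u=-2\kappa th-q.
\end{equation}
Applying \eqref{var} to $u$ would now produce a positive term $u^2$. The correction $ru^2$ in $v$ is chosen to cancel it to leading order. Indeed, expanding both sides shows that
$$v'+uv+2\alpha v=(1+2ru)(u'+2\alpha u)+(2-2r\alpha+ru)\,u^2.$$
Here $ru$ and $2-2r\alpha$ are $O(r^2)$. By \eqref{ric} and \eqref{size},
$$v'+uv+2\alpha v=-2\kappa th-q+O(r^2q).$$
Therefore \eqref{var} gives
$$y'=r^2\Big\langle v'+uv+\frac2r\,v\Big\rangle
=2\Big(\frac1r-\alpha\Big)y-2\kappa tr^2\av{h}-F'+O(r^2F').$$
As $1/r-\alpha$ and $t$ are $O(r)$, the proposition follows. \qed

\section{\bf{The proof of Proposition 2}}

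If $n=1$ then $h=0$, so assume $n\geq2$. The vector field $Z=t\nabla r=(t/r)\nabla(r^2/2)$ is smooth across $p$, because $t$ is an odd analytic function of $r$. Its covariant derivative is the symmetric tensor $T+tE$, where $T=t'\,dr\otimes dr+tS$. The eigenvalues of $T$ are $1+\kappa t^2$ on $\nabla r$, $1-\kappa t^2$ on $J\nabla r$, and $1$ on their orthogonal complement. Hence $JT+TJ=2J$.

Let $\omega=g(J\cdot,\cdot)$ be the K\"ahler form, and put $\eta=g(JZ,\cdot)$. Since $J$ is parallel,
\begin{align*}
d\eta(X,Y)&=g(J\nabla_XZ,Y)-g(J\nabla_YZ,X)\\
&=2\omega(X,Y)+t\,g\big((JE+EJ)X,Y\big).
\end{align*}
So $\gamma=d\eta-2\omega$ is a smooth closed $2$-form on $B_p(R)$, with
$$|\gamma|^2=O(r^2q),\qquad \gamma(X,JX)=t\big(E(X,X)+E(JX,JX)\big).$$
Take an orthonormal basis $e_1,Je_1,\dots,e_n,Je_n$ with $e_1=\nabla r$, and note that $E(e_1,e_1)=0$. Then
\begin{align*}
\gamma\wedge\omega^{n-1}&=(n-1)!\sum_{j\geq1}\gamma(e_j,Je_j)\,dV=(n-1)!\,tu\,dV,\\
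\eta\wedge\gamma\wedge\omega^{n-2}\big|_{\partial B_p(r)}&=(n-2)!\,t\sum_{j\geq2}\gamma(e_j,Je_j)\,dA=(n-2)!\,t^2h\,dA.
\end{align*}
Since $d(\eta\wedge\gamma\wedge\omega^{n-2})=2\gamma\wedge\omega^{n-1}+\gamma^2\wedge\omega^{n-2}$, Stokes' theorem yields
\begin{equation}\label{stokes}
t^2\int_{\partial B_p(r)}h=2(n-1)\int_{B_p(r)}tu+\frac1{(n-2)!}\int_{B_p(r)}\gamma^2\wedge\omega^{n-2}.
\end{equation}
The last integrand is $O(r^2q)\,dV$, and $tu=tv+O(r^2q)$ by \eqref{size}. We integrate over each sphere first and take absolute values afterwards. This gives
\begin{align*}
r^{2n+1}|\av{h}|&\leq C\int_0^r s^{2n-1}\big(s\,|\av{v}|+s^2\av{q}\big)\,ds\\
&=C\int_0^r s^{2n-2}\big(|y|+sF'\big)\,ds
\leq Cr^{2n-2}\Big(\int_0^r|y|\,ds+rF\Big).
\end{align*}
Dividing by $r^{2n-2}$ proves the proposition. \qed

\section{\bf{The proof of Theorems 3 and 4}}

\begin{proof}[Proof of Theorem 4]
Let $m(r)=\sup_{0<s\leq r}|y(s)|$. The two propositions give
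$$|y'+F'|\leq C\big(r^2F'+r(m+F)\big).$$
Since $m$ and $F$ are nondecreasing, integration from $0$ gives a constant $C_1$ such that
\begin{equation}\label{absorb}
|y(s)+F(s)|\leq C_1r^2\big(m(r)+F(r)\big)\qquad\text{for }0<s\leq r<R.
\end{equation}
Choose $0<r_0\leq R$ with $C_1r_0^2\leq 1/6$, and let $r<r_0$. Taking the supremum over $s$ in \eqref{absorb} shows that $m\leq F+(m+F)/6$, so $m\leq2F$. Then \eqref{absorb} with $s=r$ gives $y\leq-F/2$. As $u\leq v$, we conclude that
\begin{equation}\label{final}
W'(r)=\av{u}\leq\frac{y}{r^2}\leq-\frac{F(r)}{2r^2}\leq0 .
\end{equation}
This is the required inequality.

Suppose that equality holds at $r$. Then $F(r)=0$, so $\nabla^2r=S$ on $B_p(r)\setminus\{p\}$. Along a radial geodesic, a normal Jacobi field $Y$ with $Y(0)=0$ therefore satisfies $Y'=SY$. In a parallel frame $e_1=\nabla r,Je_1,\dots,e_n,Je_n$, this is the same diagonal system as on $N_K$. So $Y$ has the same components as the model Jacobi field with the same initial derivative. Identify $T_pM$ unitarily with a tangent space $T_oN_K$. Then $\exp_o\circ\exp_p^{-1}$ is an isometry from $B_p(r)$ onto $B_{N_K}(r)$. It is holomorphic, since it matches these frames.

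If the metric is moreover real analytic, the covariant derivative of the curvature tensor vanishes on $M$, because it vanishes on $B_p(r)$. As $J$ is also parallel, the holomorphic sectional curvature is $4\kappa$ everywhere. Hence $M$ is locally isometric to $N_K$ \cite[Chapter IX, \S7]{KN}.

Conversely, suppose that $B_p(r)$ is locally isometric to $N_K$. Along each radial geodesic the Jacobi operator is then parallel and has the same eigenvalues as in $N_K$. Thus $u=0$ up to radius $r$, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem 3]
The ratio $\Vol(B_p(r))/\Vol(B_{N_K}(r))$ is the mean of $W$ over $(0,r)$ for the measure $A_0(s)\,ds$. By \eqref{final}, $W$ is nonincreasing on $(0,r_0)$. So its mean over $(0,b)$ is at most its mean over $(0,a)$, which is the stated inequality. Equality holds exactly when $W$ is constant on $(0,b]$. In that case $W'(b)=0$, and the equality case of Theorem 4 applies. Conversely, if $B_p(b)$ is locally isometric to $N_K$, then $u=0$ there and $W$ is constant on $(0,b]$.
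\end{proof}

To obtain the radius in Remark 1, rescale so that $\Lambda=1$ and take any $R<\min\{\operatorname{inj}(p),1\}$. By the Hessian comparison theorem \cite{P}, the eigenvalues of $\nabla^2r$ on $(\nabla r)^\perp$ lie between $\cot r$ and $\coth r$. Thus $|E|\leq C(n)r$, and the constants in \eqref{size}, in the two propositions and in \eqref{absorb} depend only on $n$.

\section{\bf{An example}}

Analyticity was used only to pass from a ball to all of $M$ in the equality case, and there it cannot be dropped. Let $\chi$ be a smooth convex function on $[0,\infty)$ that vanishes on $[0,1]$ and has $\chi'>0$ on $(1,\infty)$. Consider the K\"ahler metric
$$g=e^{-2\chi(|z_1|^2)}|dz_1|^2+|dz_2|^2+\dots+|dz_n|^2$$
on $\mathbb C^n$. The first factor has Gauss curvature $4e^{2\chi}(\chi'+|z_1|^2\chi'')$, which is zero for $|z_1|\leq1$ and positive for $|z_1|>1$. So $\Ric\geq0$, and with $K=0$ equality holds in Theorems 3 and 4 for small balls about the origin. Nevertheless, $g$ is not flat.

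\end{document}
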